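\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bph}{\dot B^{-1+2d/p}_{p/2,\infty}}

\begin{document}

\title{\Large\bf Minimal Type I Blowup Solutions\\ of the Navier-Stokes Equation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mild solutions of the incompressible Navier-Stokes equations (NS)
$$
u_t-\Delta u+u\cdot\nabla u+\nabla \Pi=0,\quad {\rm div}\,u=0,\quad u(0,x)=u_0(x)
$$
in $L^p(\R^d)$, $3\le d<p<\infty$. For $d=3$, Li, Ozawa and Wang proved that the infimum of
$$
\limsup_{t\to T}\,(T-t)^{(1-d/p)/2}\|u(t)\|_p
$$
over all solutions with a finite blowup time $T$, if finite, is attained by a solution which stays bounded in $\bph$. We give a short proof, valid for all $d\ge3$. It uses Duhamel's formula and the Arzel\`a-Ascoli theorem, and needs no profile decomposition, perturbation theory, energy inequality or $\eps$-regularity criterion.
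\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the incompressible Navier-Stokes equations (NS) in $\R^d$, $d\ge3$:
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla \Pi=0,\quad {\rm div}\,u=0,\quad u(0,x)=u_0(x),
\end{equation}
with velocity $u$ and pressure $\Pi$. Throughout, $d<p<\infty$ and
$$
\sigma_p=\frac{2}{1-d/p},\qquad a=\frac1{\sigma_p}\in\Big(0,\frac12\Big).
$$
Let $\mathbb P$ be the Leray projection and $K_t$ the convolution kernel of $e^{t\Delta}\mathbb P\,{\rm div}$. A divergence free field $u\in L^\infty_{\rm loc}(I;L^p)$ is called a {\it mild solution} on the interval $I$ if
\begin{equation}\label{NSI}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^tK_{t-\tau}*(u\otimes u)(\tau)\,d\tau\quad\mbox{for all } s<t \mbox{ in } I.
\end{equation}
This notion is invariant under translations and under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. We write $NS(u_0)$ for the maximal mild solution with datum $u_0$, and $T(u_0)$ for its lifespan.

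Leray \cite{Le34} and Giga \cite{Gi86} showed that $\|NS(u_0)(t)\|_p$ grows at least like $(T(u_0)-t)^{-a}$ if $T(u_0)<\infty$. A blowup with exactly this rate is said to be of type I. Poulon \cite{Po15} asked, in $\dot H^s(\R^3)$, whether there is a type I solution with the least possible constant, and constructed one under the assumption that type I blowup occurs. Li, Ozawa and Wang \cite{LiOzWa16} did the same in $L^p(\R^3)$. They apply Koch's profile decomposition \cite{Ko10}, develop a nonlinear profile decomposition with a perturbation theory, and prove that the evolved profiles decouple in $L^p$. The construction is then run a second time to obtain a Besov bound.

The main difficulty in such minimization problems is to show that a limit of singular solutions is singular. Rusin and \v Sver\'ak \cite{RuSv11} deduced this from the partial regularity theory of suitable weak solutions \cite{CaKoNi82}; see also Jia and \v Sver\'ak \cite{JiSv13}. Albritton and Barker \cite[Theorem 3.1]{AlBa19} used that route to pass from ancient to singular solutions under a type I bound in $L^{p,\infty}$. It requires a splitting of the data, energy and pressure estimates, and $\eps$-regularity. We will see that for mild solutions of type I, one pointwise estimate of \eqref{NSI} is enough.

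We fix some notation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and $p$. The kernel satisfies (see \cite[Section 3]{KoNaSeSv09})
$$
K_t(x)=t^{-(d+1)/2}K_1(x/\sqrt t),\qquad |K_1(x)|\lesssim(1+|x|)^{-d-1}.
$$
Hence
\begin{equation}\label{kernel}
\|K_t\|_1=\kappa\, t^{-1/2},\qquad \|K_t\|_{p/(p-1)}\lesssim t^{a-1},
\end{equation}
where $\kappa=\|K_1\|_1$. We put $\eps=1/(20\kappa)$ once and for all.

The following local theory is classical \cite{Le34,Ka84,Gi86}. Its proof is recalled in the Appendix.

\begin{thm}\label{local}
Let $u_0\in L^p$ be divergence free. There is a unique maximal mild solution $u=NS(u_0)$, and $u\in C([0,T(u_0));L^p)$. For some $c_0=c_0(d,p)>0$ the following hold.
\begin{itemize}
\item[\rm(i)] $T(u_0)>T_0:=c_0\|u_0\|_p^{-\sigma_p}$, and $\|u(t)\|_\infty\lesssim t^{-d/(2p)}\|u_0\|_p$ for $0<t\le T_0$.
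\item[\rm(ii)] If also $u_0\in L^\infty$, then $T(u_0)\ge4\eps^2\|u_0\|_\infty^{-2}$.
\end{itemize}
\end{thm}

Restarting the solution at later times, we see that $u$ is bounded on $I\times\R^d$ for every compact $I\subset(0,T(u_0))$. If $T=T(u_0)<\infty$, we also get Leray's lower bounds
\begin{equation}\label{leray}
(T-t)\|u(t)\|_p^{\sigma_p}\ge c_0,\qquad \sqrt{T-t}\,\|u(t)\|_\infty\ge2\eps,\qquad 0<t<T.
\end{equation}
Define $M_c$ by
$$
M_c^{\sigma_p}=\inf\Big\{\limsup_{t\to T(u_0)}(T(u_0)-t)\|NS(u_0)(t)\|_p^{\sigma_p}:\ u_0\in L^p,\ {\rm div}\,u_0=0,\ T(u_0)<\infty\Big\}.
$$
For $d=3$, the result below is Theorem 1.5 of \cite{LiOzWa16}.

\begin{thm}\label{main}
Let $3\le d<p<\infty$ and suppose $M_c<\infty$. There is a divergence free $\Phi_0\in L^p\cap\bph$ such that $T(\Phi_0)=1$ and $\Phi=NS(\Phi_0)$ satisfies
\begin{equation}\label{minimal}
\sup_{0<t<1}(1-t)\|\Phi(t)\|_p^{\sigma_p}=\limsup_{t\to1}(1-t)\|\Phi(t)\|_p^{\sigma_p}=M_c^{\sigma_p}
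\end{equation}
and
\begin{equation}\label{besov}
\sup_{0\le t<1}\|\Phi(t)\|_{\bph}\lesssim M_c^2.
\end{equation}
\end{thm}

\begin{rem}\rm We comment on the method and on its sources.
\begin{itemize}
\item[(i)] We rescale a minimizing sequence so that it lives on longer and longer intervals $[-n,0)$. Its limit is then an ancient solution, as in Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KoNaSeSv09}. Lemma \ref{compact} is their compactness lemma.
\item[(ii)] The limit is singular because of Lemma \ref{concentration}: a point where $\sqrt{|t|}\,|u|\ge\eps$ is always preceded by another such point. The idea of propagating concentration backward by Duhamel's formula, keeping the same threshold at each step, is due to Tao \cite[Proposition 3.1(iv),(v)]{Ta21}, who applied it to the dyadic pieces of solutions bounded in $L^3$. Barker and Prange \cite{BaPr20,BaPr21} obtained related statements from local-in-space smoothing. The point here is that, under a type I bound, the idea applies to $|u|$ itself and takes only a few lines.
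\item[(iii)] The estimate of the bilinear term in Section \ref{secbesov} is essentially that of \cite{Po15,LiOzWa16}. An ancient solution has no linear term, so a second construction is not needed.
\end{itemize}
\end{rem}

\subsection{Besov spaces}

Let $\triangle_j$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley operators, so that $\|f\|_{\dot B^s_{q,\infty}}=\sup_j2^{js}\|\triangle_jf\|_q$. We need only the standard bound
\begin{equation}\label{decay}
\|\triangle_jK_t\|_1\lesssim2^je^{-c4^jt},\qquad t>0,
\end{equation}
with some $c>0$. By scaling it suffices to check it for $j=0$. The Fourier transform of $\triangle_0K_t$ is $e^{-t|\xi|^2}$ times a fixed smooth function supported in an annulus. Thus each of its derivatives is $O(e^{-ct})$, which gives \eqref{decay}.

\medskip
Section \ref{secinfty} contains the two lemmas on compactness and concentration. Theorem \ref{main} is deduced from them in Section \ref{secproof}.

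\section{Type I solutions in $L^\infty$}\label{secinfty}

In this section we consider mild solutions at negative times which obey
\begin{equation}\label{typeI}
\sqrt{|t|}\,\|u(t)\|_\infty\le N .
\end{equation}

\subsection{Compactness}

\begin{lem}\label{compact}{\rm(Compactness)}
Let $u_n$ be mild solutions on $[-n,0)$ satisfying \eqref{typeI} with the same $N$. Then $u_n$ is continuous on $(-n,0)\times\R^d$, and a subsequence converges locally uniformly on $(-\infty,0)\times\R^d$. The limit is divergence free and satisfies \eqref{NSI} and \eqref{typeI} on $(-\infty,0)$.
\end{lem}

\noindent{\bf Proof.} Let $u$ be a mild solution with $|u|\le A$ on $[t-h,t+h]\times\R^d$. By \eqref{NSI} and \eqref{kernel}, on $[t,t+h]\times\R^d$ it differs by $O(A^2\sqrt h)$ from the heat flow started from $u(t-h)$. There this heat flow has gradient $O(A/\sqrt h)$ and time derivative $O(A/h)$. Thus
$$
|u(t',x')-u(t,x)|\lesssim A^2\sqrt h+A\Big(\frac{|x'-x|}{\sqrt h}+\frac{t'-t}{h}\Big),\qquad t\le t'\le t+h.
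$$
Since $h$ may be taken arbitrarily small, the $u_n$ have continuous representatives, which are equicontinuous on compact sets. For these representatives \eqref{NSI} holds at every point. Now apply the Arzel\`a-Ascoli theorem, and pass to the limit in \eqref{NSI} by dominated convergence. $\hfill\Box$

\subsection{Backward concentration}

For a continuous solution $u$, put
$$
E(u)=\big\{(t,x):\ \sqrt{|t|}\,|u(t,x)|\ge\eps\big\}.
$$

\begin{lem}\label{concentration}{\rm(Backward concentration)}
For every $N>0$ there is $R>1$ with the following property. Let $u$ be a continuous mild solution on $[-R^2,0)$ satisfying \eqref{typeI}, and let $(t_0,0)\in E(u)$ for some $t_0\in[-1,0)$. Then, for every $\tau\in[-1,t_0]$, the set $E(u)$ meets
$$
S_\tau=\big\{(t,x):\ R^2\tau\le t\le\tau,\ |x|\le R\sqrt{|t|}\big\}.
$$
\end{lem}

\noindent{\bf Proof.} On $H=(-\infty,-1)\times\R^d$ consider the measure $d\mu=|s|^{-1}|K_{-1-s}(-y)|\,dy\,ds$. By \eqref{kernel},
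$$
\mu(H)=\kappa\int_1^\infty\frac{dr}{r\sqrt{r-1}}=\pi\kappa<\frac1{2\eps}.
$$
As $R\to\infty$, the sets
$$
Q_R=\big\{(s,y):\ -R^2\le s<-1,\ |y|\le R(\sqrt{|s|}-1)\big\}
$$
increase to $H$. So we can fix $R>1$ with $N/R+N^2\mu(H\setminus Q_R)\le\eps/2$.

{\it Step 1.} We claim that every $(t,x)\in E(u)$ with $t\ge-1$ has a {\it predecessor}, that is, a point $(s,y)\in E(u)$ with
\begin{equation}\label{pred}
R^2t\le s<t,\qquad |y-x|\le R\big(\sqrt{|s|}-\sqrt{|t|}\big).
\end{equation}
Replacing $u(s,y)$ by $\sqrt{|t|}\,u(|t|s,x+\sqrt{|t|}\,y)$, we may assume that $(t,x)=(-1,0)$. Then \eqref{pred} says that $(s,y)\in Q_R$. If $E(u)$ does not meet $Q_R$, then $|s||u|^2\le\eps^2$ on $Q_R$, while $|s||u|^2\le N^2$ everywhere. Using \eqref{NSI} between the times $-R^2$ and $-1$, we obtain
$$
|u(-1,0)|\le\frac NR+N^2\mu(H\setminus Q_R)+\eps^2\mu(Q_R)<\eps .
$$
This contradicts $(-1,0)\in E(u)$, and the claim follows.

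{\it Step 2.} The set
$$
\big\{(t,x)\in E(u):\ \tau\le t\le t_0,\ |x|\le R\sqrt{|t|}\big\}
$$
is compact and contains $(t_0,0)$. Take a point $(t,x)$ in it with $t$ least, and let $(s,y)$ be a predecessor. By \eqref{pred}, $|y|\le R\sqrt{|s|}$ and $R^2\tau\le s<t$. The minimality of $t$ forces $s<\tau$. Hence $(s,y)\in E(u)\cap S_\tau$. $\hfill\Box$

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Existence of a minimal solution in $L^p$}

{\it Step 1. The minimizing sequence.} By the definition of $M_c$, for each $n\ge1$ there is a solution $U_n$ with finite lifespan $T_n$ such that $(T_n-t)^a\|U_n(t)\|_p\le M_c+1/n$ for $t$ near $T_n$. Put
$$
u_n(t,x)=\lambda_nU_n(T_n+\lambda_n^2t,\ x_n+\lambda_nx).
$$
If $\lambda_n>0$ is small enough, $u_n$ is a mild solution on $[-2n,0)$ and
\begin{equation}\label{Lpbound}
|t|^a\|u_n(t)\|_p\le M_c+1/n,\qquad -2n\le t<0.
\end{equation}
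Let $\theta=\min\{1,c_0(M_c+1)^{-\sigma_p}\}$ and $-n\le t<0$. The datum $u_n(t-\theta|t|)$ has $L^p$ norm at most $(M_c+1)|t|^{-a}$. Theorem \ref{local}(i) therefore applies to it for a time $\theta|t|$, and gives
$$
\|u_n(t)\|_\infty\lesssim(\theta|t|)^{-d/(2p)}(M_c+1)|t|^{-a}=\theta^{-d/(2p)}(M_c+1)|t|^{-1/2}.
$$
So \eqref{typeI} holds on $[-n,0)$ with $N$ independent of $n$. Finally, by the second bound in \eqref{leray}, we can choose $x_n$ so that
\begin{equation}\label{center}
(-1/n,0)\in E(u_n).
\end{equation}

{\it Step 2. The limit is unbounded.} By Lemma \ref{compact}, a subsequence of $u_n$ converges locally uniformly to some $v$. Fatou's lemma and \eqref{Lpbound} show that $v$ is a mild solution on $(-\infty,0)$ with
\begin{equation}\label{vbound}
|t|^a\|v(t)\|_p\le M_c,\qquad \sqrt{|t|}\,\|v(t)\|_\infty\le N,\qquad t<0.
\end{equation}
Fix $\tau\in[-1,0)$. By \eqref{center} and Lemma \ref{concentration}, $\max_{S_\tau}\sqrt{|t|}\,|u_n|\ge\eps$ for all large $n$. As $S_\tau$ is a compact subset of $(-\infty,0)\times\R^d$, the same holds for $v$. Thus
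$$
\max_{S_\tau}|v|\ge\frac{\eps}{R\sqrt{|\tau|}}\longrightarrow\infty\qquad\mbox{as }\tau\to0.
$$
Since $S_\tau$ shrinks to $(0,0)$, the solution $v$ is unbounded near that point.

{\it Step 3. Minimality.} Let $\Phi_0=v(-1)$ and $\Phi=NS(\Phi_0)$. By uniqueness, $\Phi(t)=v(t-1)$ for $0\le t<\min\{1,T(\Phi_0)\}$. If $T(\Phi_0)<1$, the first bound in \eqref{leray} would contradict \eqref{vbound}. If $T(\Phi_0)>1$, then $\Phi$ would be bounded on $[1/2,1]\times\R^d$, contrary to Step 2. Hence $T(\Phi_0)=1$. The definition of $M_c$ and \eqref{vbound} now give
$$
M_c\le\limsup_{t\to1}(1-t)^a\|\Phi(t)\|_p\le\sup_{0<t<1}(1-t)^a\|\Phi(t)\|_p\le M_c,
$$
which is \eqref{minimal}.

\subsection{The bound in $\bph$}\label{secbesov}

By \eqref{vbound}, $\|v(s)\|_\infty\to0$ as $s\to-\infty$. Letting $s\to-\infty$ in \eqref{NSI}, we find
\begin{equation}\label{ancient}
v(t)=-\int_0^\infty K_r*(v\otimes v)(t-r)\,dr,\qquad t<0,
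\end{equation}
where the integral converges absolutely in $L^\infty$. Since $|t-r|\ge r$, \eqref{vbound} gives
$$
\|(v\otimes v)(t-r)\|_{p/2}\le M_c^2\,r^{-2a}=M_c^2\,r^{d/p-1}.
$$
Therefore, by \eqref{decay} and the inequalities of Minkowski and Young,
$$
\|\triangle_jv(t)\|_{p/2}\lesssim M_c^2\int_0^\infty2^je^{-c4^jr}r^{d/p-1}\,dr\lesssim M_c^2\,2^{j(1-2d/p)}
$$
for all $j\in\mathbb Z$ and $t<0$. This proves \eqref{besov}, and in particular $\Phi_0\in\bph$. The proof of Theorem \ref{main} is complete. $\hfill\Box$

\subsection{A remark on other exponents}

The same solution has some further properties. The estimate
\begin{equation}\label{allq}
\sup_{t<0}|t|^{(1-d/q)/2}\|v(t)\|_q<\infty
\end{equation}
holds for $q\ge p$ by \eqref{vbound} and interpolation. If $q>d$ and \eqref{allq} holds with $2q$ in place of $q$, then \eqref{ancient} gives
$$
\|v(t)\|_q\le C\int_0^\infty r^{-1/2}(|t|+r)^{-1+d/(2q)}\,dr=C'|t|^{-(1-d/q)/2}.
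$$
So \eqref{allq} holds for every $q>d$. By Step 3, $\Phi$ is then a type I blowup solution in each such $L^q$, $q<\infty$. Hence the condition $M_c<\infty$ does not depend on $p\in(d,\infty)$. Moreover, Section \ref{secbesov} with $2q$ in place of $p$ shows that $\Phi$ is bounded in $\dot B^{-1+d/q}_{q,\infty}$ for all $d/2<q<\infty$. For $d=3$ this includes the space $\dot B^{1/2}_{2,\infty}$ of \cite{Po15}.

\appendix
\section{Local theory of the Navier-Stokes equation}

{\bf Proof of Theorem \ref{local}.} We may assume $u_0\ne0$. Let $B(u,w)(t)=\int_0^tK_{t-\tau}*(u\otimes w)(\tau)\,d\tau$. Picard's iteration solves $u=e^{t\Delta}u_0-B(u,u)$, with $\|u\|\le2\|e^{t\Delta}u_0\|$, in any complete norm for which $4\|B\|\,\|e^{t\Delta}u_0\|<1$. By \eqref{kernel} and Young's inequality, for $q\in\{p,\infty\}$,
\begin{equation}\label{bilinear}
\|K_t*(f\otimes g)\|_q\lesssim t^{a-1}\|f\|_p\|g\|_q,\qquad
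\|K_t*(f\otimes g)\|_q\le\kappa\,t^{-1/2}\|f\|_\infty\|g\|_q .
\end{equation}

For (i), use the norm $\sup_{0<t\le T}\big(\|u(t)\|_p+t^{d/(2p)}\|u(t)\|_\infty\big)$. Then $\|e^{t\Delta}u_0\|\lesssim\|u_0\|_p$, and the first estimate in \eqref{bilinear} gives $\|B\|\lesssim T^a$. So the iteration converges for $T=2T_0$ if $c_0$ is small. The solution is continuous in $L^p$, because $t\mapsto K_t$ belongs to $L^1(0,T;L^{p/(p-1)})$. The same estimate with $q=p$ gives uniqueness in $L^\infty_tL^p_x$ on short intervals, and hence on all intervals.

For (ii), use the norm $\sup_{0\le t\le T}\max_{q\in\{p,\infty\}}\|u(t)\|_q/\|u_0\|_q$. Then $\|e^{t\Delta}u_0\|\le1$, and the second estimate in \eqref{bilinear} gives $\|B\|\le2\kappa\sqrt T\,\|u_0\|_\infty$. For $T=4\eps^2\|u_0\|_\infty^{-2}$ this bound equals $1/5$, so the iteration converges on $[0,T]$. $\hfill\Box$

\end{document}
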